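\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}[1]{\ensuremath{(\mathrm{T}_{#1})}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Entrywise preservers on positive and symmetric intervals]
{Entrywise positivity preservers in fixed dimension on positive and symmetric intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PP_n(I)$ consist of the $n\times n$ positive semidefinite matrices whose entries belong to $I$. Bouthat and Guillot described the entrywise positivity preservers of $\PP_n((0,\rho))$ by $n$ derivative inequalities and one matrix inequality. We sharpen their theorem and extend it to entries of both signs. An arbitrary function $f$ preserves $\PP_n((0,\rho))$ if and only if it preserves the matrices of rank one and
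\[
 f(x)=p(x)+O(|x|^{n-2})\qquad(x\to0)
\]
for some polynomial $p$. For smooth $f$, the rank-one condition reduces to one determinant inequality and a test at a single point.

On $(-\rho,\rho)$, rank-one preservation and the same expansion characterize the even and the odd preservers in every dimension $n\geq3$, and all preservers in dimension three. For each $n\geq4$ and $\rho<\infty$, we construct a polynomial for which this criterion fails, and we show that the criterion becomes valid for all functions when rank one is replaced by rank $\lceil n/2\rceil$. As applications, we classify the power series and the finite sums of real powers that preserve $\PP_n((0,\rho))$, and the preservers of band matrices.
\end{abstract}

\maketitle

\section{Introduction}

For $I\subset\R$, write $\PP_n(I)$ for the real positive semidefinite $n\times n$ matrices with all entries in $I$, and $\PP_n^r(I)$ for those of rank at most $r$. A function $f:I\to\R$ \emph{preserves} a set of such matrices if $f[A]:=[f(a_{ij})]\succeq0$ for each $A$ in the set. Throughout, $0<\rho\leq\infty$. We study the preservers of $\PP_n((0,\rho))$ and of $\PP_n((-\rho,\rho))$ for a fixed $n$. The monograph \cite{Khare} describes the history and the uses of this problem.

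If all dimensions are considered at once, the two intervals lead to the same answer. By theorems of Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin} and Vasudeva \cite{Vasudeva}, the preservers are the convergent power series with nonnegative coefficients.

In a fixed dimension, most of what is known concerns positive entries. Horn \cite{Horn}, following Loewner, showed that smooth preservers of $\PP_n((0,\rho))$ satisfy
\begin{equation}\label{eq:HL}
 f^{(k)}(x)\geq0\qquad(0<x<\rho,\ 0\leq k\leq n-1).
\end{equation}
Vasudeva \cite{Vasudeva} settled the case $n=2$, and FitzGerald and Horn \cite{FH} settled the case of powers. Belton, Guillot, Khare and Putinar \cite{BGKP}, and then Khare and Tao \cite{KT}, found sharp thresholds for sums of $n+1$ powers and showed that rank-one matrices detect them. The general case was solved recently by Bouthat and Guillot. Put
\[
 \E:=x\frac{d}{dx},\qquad \HH_n(f;x):=\bigl[\E^{i+j}f(x)\bigr]_{i,j=0}^{n-1}.
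\]
They proved that $f\in C^{2n-2}$ preserves $\PP_n((0,\rho))$ exactly when \eqref{eq:HL} holds and $\HH_n(f;x)\succeq0$ on $(0,\rho)$, and they gave a distributional version for arbitrary $f$ \cite[Theorems~1.1 and~4.1]{BG}. Xie \cite{Xie} obtained a related criterion for Green matrices.

Less is known when negative entries are allowed. The even and odd powers were treated in \cite{BE,Hiai,GKR-powers}, the thresholds of \cite{BGKP} hold on a complex disc, and \cite{KT} contains partial results for other polynomials. To our knowledge, the preservers of $\PP_n((-\rho,\rho))$ have not been characterized for any $n\geq3$.

\subsection*{Main results}

We replace the global inequalities \eqref{eq:HL} by a condition at the origin which involves neither signs nor derivatives. Say that $f:I\to\R$ satisfies \T{n} if there are a polynomial $p$ and constants $C,\delta>0$ with
\begin{equation}\tag{$\mathrm{T}_n$}
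 |f(x)-p(x)|\leq C|x|^{n-2}\qquad(x\in I,\ |x|<\delta).
\end{equation}
For $n=2$, this means that $f$ is bounded near $0$. On $(-\rho,\rho)$ we also consider the symmetry
\begin{equation}\label{eq:sym}
 f(-x)=\theta f(x)\quad(0<x<\rho),\qquad\text{for a constant }\theta\in[-1,1].
\end{equation}
It covers even functions, odd functions, and functions vanishing on the negative axis.

\begin{theorem}\label{thm:main}
Let $f:I\to\R$. Assume either that $I=(0,\rho)$ and $n\geq2$, or that $I=(-\rho,\rho)$, $n\geq3$ and \eqref{eq:sym} holds. The following are equivalent.
\begin{enumerate}
\item $f$ preserves $\PP_n(I)$.
\item $f$ satisfies \T{n} on $I$ and preserves $\PP_n^1((0,\rho))$.
\end{enumerate}
If $f$ is of class $C^{2n-2}$ on $(0,\rho)$, they are also equivalent to:
\begin{enumerate}[resume]
\item $f$ satisfies \T{n} on $I$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
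\item $\det\HH_n(f;x)\geq0$ on $(0,\rho)$, and $\HH_{n-1}(f;x_0)\succ0$ at some $x_0\in(0,\rho)$;
\item on $(0,\rho)$, $f$ is a possibly empty sum of at most $n-2$ real powers with positive coefficients.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The last two inequalities in \eqref{eq:HL} make $f^{(n-2)}$ bounded near $0$, which gives \T{n}. Theorem~\ref{thm:main} therefore contains the sufficiency part of \cite[Theorem~1.1]{BG}. It also shows that \eqref{eq:HL} can be deleted from that theorem whenever $f$ has $n-2$ continuous derivatives up to the origin. In particular, a power series that preserves $\PP_n^1((0,\rho))$ preserves $\PP_n((0,\rho))$. The powers $x^\alpha$ with $n-3<\alpha<n-2$ show that the exponent in \T{n} cannot be lowered.
\end{remark}

Our second result concerns arbitrary functions on a symmetric interval.

\begin{theorem}\label{thm:twosided}
Let $I=(-\rho,\rho)$, $n\geq3$ and $f:I\to\R$. Put $r_3:=1$, and $r_n:=\lceil n/2\rceil$ for $n\geq4$. Then $f$ preserves $\PP_n(I)$ if and only if it satisfies \T{n} and preserves $\PP_n^{r_n}(I)$.
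\end{theorem}

Thus $f$ preserves $\PP_3((-\rho,\rho))$ exactly when it preserves the matrices of rank at most one and $f(x)=f(0)+O(|x|)$. The reduction to rank one stops at this dimension.

\begin{theorem}\label{thm:counter}
For every $n\geq4$ and $0<\rho<\infty$, there is a polynomial which preserves $\PP_n^1((-\rho,\rho))$ and $\PP_n((0,\rho))$, but not $\PP_n^2((-\rho,\rho))$.
\end{theorem}

Such a polynomial satisfies both \eqref{eq:HL} and \T{n}. Hence the value $r_4=2$ is optimal. For $n\geq5$ we do not determine the least possible rank, which lies between $2$ and $\lceil n/2\rceil$. Nor do we obtain a pointwise differential criterion on $(-\rho,\rho)$ in the absence of \eqref{eq:sym}.

The sufficiency proof in Theorem~\ref{thm:main} follows the induction of \cite{BG}, which passes from $f$ to $f'$ and lowers the dimension by one. The new point is that \T{n} is necessary, survives differentiation after smoothing, and supplies both the boundary value needed in this descent and the regularity needed to cross the origin. Theorem~\ref{thm:counter} rests on a different idea. We perturb a function near one negative point, and show that vectors in the plane are more sensitive to this perturbation than vectors on a line.

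Section~\ref{sec:prelim} recalls the tools we need. Section~\ref{sec:origin} studies \T{n} and the determinant of $\HH_n$. Theorems~\ref{thm:main} and~\ref{thm:twosided} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:prelim}

We write $\circ$ for the entrywise product and $\one$ for the all-ones vector. Unless stated otherwise, $I$ is $(0,\rho)$ or $(-\rho,\rho)$. A preserver of $\PP_n^r(I)$ also preserves $\PP_m^r(I)$ for $m\leq n$, because duplicating an index does not change the rank.

\subsection{Rank-one matrices and Schur complements}

The following consequence of a criterion of Karlin \cite{Karlin} is \cite[Proposition~3.1]{BG}.

\begin{proposition}\label{prop:karlin}
A function $f\in C^{2n-2}((0,\rho))$ preserves $\PP_n^1((0,\rho))$ if and only if $\HH_n(f;x)\succeq0$ for all $x\in(0,\rho)$.
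\end{proposition}

We pass to higher rank by the method of FitzGerald and Horn \cite{FH}; see also \cite[Theorem~3.5]{KT}. For $A\in\PP_n(I)$ with $a_{nn}>0$, let
\[
 R_A:=[a_{in}a_{jn}/a_{nn}]_{i,j=1}^n.
\]
Then $0\preceq R_A\preceq A$, so $R_A\in\PP_n^1(I)$, and the last row and column of $A-R_A$ vanish. If $f$ is locally Lipschitz on $I$ and $C^1$ away from $0$, then for $A,B\in\PP_n(I)$,
\begin{equation}\label{eq:FH}
 f[A]-f[B]=\int_0^1(A-B)\circ f'[B+t(A-B)]\dd t,
\end{equation}
whatever value is assigned to $f'(0)$.

\subsection{Regularization}

The first lemma is a variant of Vasudeva's theorem.

\begin{lemma}\label{lem:two}
If $f$ preserves $\PP_2^1((0,\rho))$ and is bounded near $0$, then it is continuous and nondecreasing on $(0,\rho)$ and preserves $\PP_2((0,\rho))$.
\end{lemma}

\begin{proof}
The function $g(t):=f(e^t)$ is nonnegative and satisfies
\[
 g\bigl(\tfrac{s+t}2\bigr)\leq\sqrt{g(s)g(t)}\leq\tfrac12\bigl(g(s)+g(t)\bigr).
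\]
A midpoint convex function on an open interval which is bounded above on a subinterval is continuous and convex \cite{BD}. As $g$ is convex and bounded near $-\infty$, it is nondecreasing. Hence $f(b)^2\leq f(\sqrt{ac})^2\leq f(a)f(c)$ for $0<b\leq\sqrt{ac}$.
\end{proof}

Call $f:I\to\R$ \emph{$n$-regular} if it is $C^\infty$ on $I\setminus\{0\}$ and satisfies \T{n} with a polynomial $p$ such that
\[
 (f-p)^{(j)}(x)=O(|x|^{n-2-j})\qquad(x\to0,\ x\neq0)
\]
for every $j\geq0$. If $n\geq3$, such a function is locally Lipschitz and $f'$ is $(n-1)$-regular. Here $f\in C^1(I)$ when $n\geq4$, and we set $f'(0):=0$ when $n=3$ and $0\in I$.

As in \cite{BG}, take smooth probability densities $\eta_\varepsilon$ with compact support in $(0,\varepsilon)$, and let
\[
 f_\varepsilon(x):=\int\eta_\varepsilon(s)f(e^{-s}x)\dd s.
\]

\begin{lemma}\label{lem:reg}
If $f$ is continuous on $I$ and satisfies \T{n}, then $f_\varepsilon$ is $n$-regular and $f_\varepsilon\to f$ pointwise. Moreover, $f_\varepsilon$ inherits from $f$ the relation \eqref{eq:sym} and the preservation of any $\PP_m^r(I)$ or $\PP_m^r((0,\rho))$.
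\end{lemma}

\begin{proof}
On each half-line, $f_\varepsilon$ is a convolution in the variable $\log|x|$, so it is smooth there. The function $p_\varepsilon$ is a polynomial, and
\[
 \E^j(f_\varepsilon-p_\varepsilon)(x)=\int\eta_\varepsilon^{(j)}(s)\,(f-p)(e^{-s}x)\dd s=O(|x|^{n-2}).
\]
Since $x^j(d/dx)^j$ is a polynomial in $\E$, this gives regularity. Convergence follows from continuity, and the last assertion holds because $f_\varepsilon$ is an average of dilates of $f$.
\end{proof}

\subsection{Divided differences}

For distinct nodes, write
\[
 [t_0,\dots,t_d]f:=\sum_{i=0}^d\frac{f(t_i)}{\prod_{j\neq i}(t_i-t_j)}.
\]
We use the Hermite--Genocchi formula in the following form. If $K(s,t)$ is of class $C^{k+l}$, its divided difference of order $k$ in $s$ and $l$ in $t$ is a weighted average of $\partial_s^k\partial_t^lK/(k!\,l!)$ over the smallest rectangle containing the nodes.

\section{The origin and the Euler--Hankel determinant}\label{sec:origin}

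\subsection{Necessity of the expansion}

We border the test matrices $[a+t_it_j]$ of Loewner and Horn \cite{Horn} by one more row and column. The second assertion below is needed only for band matrices.

\begin{proposition}\label{prop:necessity}
Let $n\geq2$, and let $I$ be $(0,\rho)$, $[0,\rho)$ or $(-\rho,\rho)$. If $f$ preserves $\PP_n^2(I)$, then it satisfies \T{n}. When $0\in I$ and $n\geq3$, it suffices that $f$ preserve the matrices in $\PP_n^2(I)$ with $a_{1n}=0$.
\end{proposition}

\begin{proof}
Under either hypothesis, $f$ preserves $\PP_2((0,\rho))$; in the second case, pad with zeros. Testing $\bigl[\begin{smallmatrix}y&x\\x&y\end{smallmatrix}\bigr]$ shows that $f$ is nondecreasing, hence locally integrable, on $(0,\rho)$. After a dilation we may assume $\rho>3$. Put $d:=n-2$ and $U:=I\cap(-\frac12,\frac12)$.

For $a\in[1,2]$ and distinct $t_0,\dots,t_d\in U$, the Gram matrix of
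\[
 (\sqrt a,t_0),\ \dots,\ (\sqrt a,t_d),\ (0,1)
\]
lies in $\PP_n^2(I)$. With $c_i:=\prod_{j\neq i}(t_i-t_j)^{-1}$, the Cauchy--Schwarz inequality for its image gives
\[
 \bigl([t_0,\dots,t_d]f\bigr)^2\leq f(1)\sum_{i,j}c_ic_jf(a+t_it_j).
\]
The left side does not depend on $a$. Average against a smooth probability density $\chi$ supported in $(1,2)$. The function $\Phi(y):=\int\chi(a)f(a+y)\dd a$ is smooth on $(-1,1)$, and the sum becomes a divided difference of $\Phi(st)$ of order $d$ in each variable. Hence $|[t_0,\dots,t_d]f|\leq C$, with $C$ independent of the nodes.

If $d=0$, this is \T{2}. Otherwise, let $p_\nu$ be the polynomial of degree less than $d$ interpolating $f$ at distinct nodes $t_{\nu,0},\dots,t_{\nu,d-1}\in U$, all tending to $0$ as $\nu\to\infty$. Newton's remainder formula gives
\[
 |f(x)-p_\nu(x)|\leq C\prod_{i=0}^{d-1}|x-t_{\nu,i}|\qquad(x\in U).
\]
In particular, the $p_\nu$ are bounded at $d$ fixed points, so a subsequence converges to a polynomial $p$. In the limit, $|f(x)-p(x)|\leq C|x|^d$ on $U$.

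The $(1,n)$ entry of the Gram matrix is $t_0$. For the second assertion, take $t_0=t_{\nu,0}=0$ throughout.
\end{proof}

\subsection{Descent without sign conditions}

The next result adapts \cite[Theorem~3.2]{BG}, where $f,f',f''\geq0$ is assumed.

\begin{proposition}\label{prop:descent}
Let $n\geq3$ and let $f$ be $n$-regular. If $\HH_n(f;x)\succeq0$ on $(0,\rho)$, then $\HH_{n-1}(f';x)\succeq0$ on $(0,\rho)$.
\end{proposition}

\begin{proof}
The condition $\HH_m(f;x)\succeq0$ says that $P(\E)^2f(x)\geq0$ for every real polynomial $P$ of degree less than $m$. Let $\deg P\leq n-2$. Since $(\E-1)(x\varphi)=x\E\varphi$ for smooth $\varphi$, we have
\[
 w:=xP(\E)^2f'=P(\E-1)^2\E f.
\]
Thus $\E w=\bigl(\E P(\E-1)\bigr)^2f\geq0$, and $w$ is nondecreasing. Regularity and $n\geq3$ give $\E^jf(0^+)=0$ for all $j\geq1$. Hence $w(0^+)=0$, and so $w\geq0$.
\end{proof}

\subsection{Reduction to one determinant}

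\begin{proposition}\label{prop:det}
Let $n\geq2$ and $f\in C^{2n-2}((0,\rho))$. Then $\HH_n(f;x)\succeq0$ on $(0,\rho)$ if and only if \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:main} holds. In case \textup{(a)}, $\HH_{n-1}(f;x)\succ0$ for every $x$.
\end{proposition}

\begin{proof}
On $J:=(-\infty,\log\rho)$, let $g(t):=f(e^t)$, $H_k(t):=\HH_k(f;e^t)=[g^{(i+j)}(t)]_{i,j<k}$ and $\tau_k:=\det H_k$, with $\tau_0:=1$. We use the classical identity
\begin{equation}\label{eq:toda}
 \tau_k\tau_k''-(\tau_k')^2=\tau_{k-1}\tau_{k+1}\qquad(1\leq k\leq n-1),
\end{equation}
familiar from the Toda lattice. To verify it, differentiate $\tau_k$ first by rows and then by columns. This raises the last row index, and then the last column index, from $k-1$ to $k$. So \eqref{eq:toda} is the Desnanot--Jacobi identity for $H_{k+1}$.

We claim that if $1\leq m\leq n-1$, $H_m(t_0)\succ0$ and $\tau_{m+1}\geq0$ on $J$, then $H_m\succ0$ on $J$. Let $U$ be the component of $t_0$ in the open set where $\tau_1,\dots,\tau_m>0$. By \eqref{eq:toda}, each of $\log\tau_1,\dots,\log\tau_m$ is convex on $U$, and so lies above its tangent at $t_0$. None of these $\tau_k$ can then vanish at an endpoint of $U$ in $J$. Hence $U=J$.

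If (a) holds, the claim gives $H_{n-1}\succ0$ on $J$, and $\tau_n\geq0$ then gives $H_n\succeq0$. If (b) holds, use $\HH_n(x^\alpha;x)=x^\alpha[\alpha^{i+j}]\succeq0$.

Conversely, suppose that $H_n\succeq0$ on $J$, that (a) fails, and that $g\not\equiv0$. Let $m$ be the largest index for which $H_m$ is positive definite somewhere, so $1\leq m\leq n-2$. Then $\tau_{m+1}\equiv0$, and $H_m\succ0$ on $J$ by the claim. For a polynomial $Q(\alpha)$, put $\Lambda_t(Q):=(Q(d/dt)g)(t)$. The kernel of $H_{m+1}(t)$ yields a unique monic $P_t$ of degree $m$, with $C^1$ coefficients, such that
\[
 \Lambda_t(P_tQ)=0\qquad(\deg Q\leq m).
\]
For $\deg Q<m$, differentiation in $t$ gives
\[
 0=\Lambda_t(\dot P_tQ)+\Lambda_t(P_t\cdot\alpha Q)=\Lambda_t(\dot P_tQ).
\]
As $\deg\dot P_t<m$ and $H_m\succ0$, we get $\dot P_t=0$. Thus $P_t=P$ is constant and $P(d/dt)g=0$.

If $P$ had a repeated or nonreal root, then $P=((\alpha-a)^2+b^2)Q$ with $a,b$ real, and
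\[
 0=\Lambda_t(PQ)=\Lambda_t\bigl((\alpha-a)^2Q^2\bigr)+b^2\Lambda_t(Q^2)>0,
\]
which is absurd. Hence $g=\sum_{i=1}^mc_ie^{\alpha_it}$ with distinct real $\alpha_i$. If $\ell_i$ are the Lagrange polynomials of these nodes, then $c_ie^{\alpha_it}=\Lambda_t(\ell_i^2)>0$. This is (b).
\end{proof}

\section{Proofs of the characterizations}\label{sec:proofs}

\subsection{The regular case}

\begin{lemma}\label{lem:regular}
Let $n\geq2$, and let $f:I\to\R$ be $n$-regular with $\HH_n(f;x)\succeq0$ on $(0,\rho)$. If $I=(-\rho,\rho)$, assume \eqref{eq:sym}. Then $f$ preserves $\PP_n(I\setminus\{0\})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:karlin}, $f$ preserves $\PP_n^1((0,\rho))$. In the symmetric case, let $uu^\top\in\PP_n^1(I\setminus\{0\})$, $|u|:=(|u_i|)_i$ and $v:=(\operatorname{sgn}u_i)_i$. Then
\[
 f[uu^\top]=f\bigl[|u||u|^\top\bigr]\circ\Bigl(\frac{1+\theta}2\one\one^\top+\frac{1-\theta}2vv^\top\Bigr)\succeq0.
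\]
So in both cases $f$ preserves $\PP_n^1(I\setminus\{0\})$.

We now use induction on $n$. The case $n=2$ follows from Lemma~\ref{lem:two} and $|\theta|\leq1$. If $n\geq3$, Proposition~\ref{prop:descent} shows that $f'$ satisfies the hypotheses in dimension $n-1$, with $-\theta$ in place of $\theta$. Given $A\in\PP_n(I\setminus\{0\})$, apply \eqref{eq:FH} with $B=R_A$. For all but finitely many $t$, the matrix $R_A+t(A-R_A)$ has no zero entry. For these $t$ the integrand is positive semidefinite: its last row and column vanish, and its leading block is a Schur product of two positive semidefinite matrices. Hence $f[A]\succeq f[R_A]\succeq0$.
\end{proof}

\subsection{Removal of regularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessity} gives (i)$\Rightarrow$(ii). For $f\in C^{2n-2}$, Propositions~\ref{prop:karlin} and~\ref{prop:det} give (ii)$\Leftrightarrow$(iii).

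Assume (ii). If $n=2$, Lemma~\ref{lem:two} gives (i), so let $n\geq3$. By the same lemma, $f$ is continuous on $(0,\rho)$. In the symmetric case, \eqref{eq:sym} and \T{n} extend continuity to all of $I$. By Lemma~\ref{lem:reg} and Proposition~\ref{prop:karlin}, Lemma~\ref{lem:regular} applies to $f_\varepsilon$. Letting $\varepsilon\to0$ shows that $f$ preserves $\PP_n(I\setminus\{0\})$. Any $A\in\PP_n(I)$ is the limit of the matrices $A+t\one\one^\top$, which lie in this set for small $t>0$. This proves (i).
\end{proof}

For $n\geq3$, the argument also shows that $f_\varepsilon'$ preserves $\PP_{n-1}((0,\rho))$. By \eqref{eq:FH} and a passage to the limit, every preserver $f$ of $\PP_n((0,\rho))$ therefore satisfies
\begin{equation}\label{eq:monotone}
 f[A]\succeq f[B]\qquad\text{whenever }A\succeq B\text{ in }\PP_{n-1}((0,\rho)).
\end{equation}

\subsection{Arbitrary functions on a symmetric interval}

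\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Necessity follows from Proposition~\ref{prop:necessity}. Suppose that $f$ satisfies \T{n} and preserves $\PP_n^{r_n}(I)$. By Theorem~\ref{thm:main}, it preserves $\PP_n((0,\rho))$. Let $A\in\PP_n(I)$.

\smallskip
\emph{Case 1: $n=3$ and $a_{12}a_{13}a_{23}>0$.} After relabeling, $a_{12}>0$ and $a_{13}a_{23}>0$. The leading $2\times2$ blocks of $A$ and $R_A$ then have positive entries, and the two matrices agree elsewhere. By \eqref{eq:monotone}, $f[A]\succeq f[R_A]\succeq0$.

\smallskip
\emph{Case 2: $n=3$ and $a_{12}a_{13}a_{23}\leq0$.} Conjugating $A$ by a suitable diagonal matrix of signs gives the matrix $M$ with $m_{ii}=a_{ii}$ and $m_{ij}=-|a_{ij}|$ for $i\neq j$. Thus $M\succeq0$.

The zero matrix shows that $f(0)\geq0$. Put $f_0:=f-f(0)$. Take $u=(u_1,u_2,0)^\top$ and evaluate the quadratic form of $f[uu^\top]$ at $(c_1,c_2,-c_1-c_2)$. This shows that $f_0$ preserves $\PP_2^1(I)$. In particular, $|f_0(-x)|\leq f_0(x)$ for $x>0$. By diagonal congruence, $q(x):=f_0(x)/x$ preserves $\PP_2^1((0,\rho))$, and it is bounded near $0$ by \T{3}. Lemma~\ref{lem:two} shows that $q$ preserves $\PP_2((0,\rho))$.

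Let $d_i:=\sqrt{q(a_{ii})}$, with $d_i:=0$ if $a_{ii}=0$. If $a_{ij}\neq0$, then $q(|a_{ij}|)\leq d_id_j$. Hence
\[
 f_0(a_{ii})=a_{ii}d_i^2,\qquad |f_0(a_{ij})|\leq|a_{ij}|d_id_j.
\]
For $c\in\R^3$ and $w_i:=d_i|c_i|$, it follows that $c^\top f_0[A]c\geq w^\top Mw\geq0$. Therefore $f[A]=f(0)\one\one^\top+f_0[A]\succeq0$.

\smallskip
\emph{Case 3: $n\geq4$.} We first check continuity at negative points. For $a,b\in(0,\sqrt\rho)$, the Cauchy--Schwarz inequality for $f[uu^\top]$ with $u=(a,b,-b)^\top$ gives
\[
 \bigl(f(-ab)-f(-b^2)\bigr)^2\leq f(b^2)\bigl(f(a^2)-2f(ab)+f(b^2)\bigr).
\]
The right side tends to $0$ as $a\to b$. Together with Lemma~\ref{lem:two} and \T{n}, this shows that $f$ is continuous on $I$. We may thus assume that $A\succ0$ and, by Lemma~\ref{lem:reg}, that $f$ is $n$-regular. Then $f\in C^1(I)$, and $f'$ is nondecreasing on $[0,\rho)$ by \eqref{eq:HL}.

Put $m:=n-r_n=\lfloor n/2\rfloor$. We show that $f'$ preserves $\PP_m(I)$ by the standard doubling device. If $B\in\PP_m(I)$ is singular and $t>0$ is small, then
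\[
 \begin{bmatrix}B+t\one\one^\top&B\\B&B\end{bmatrix}\in\PP_{2m}^m(I).
\]
As $2m\leq n$ and $m\leq r_n$, its image is positive semidefinite. Testing on vectors $(c,-c)$ gives $f[B+t\one\one^\top]\succeq f[B]$, and so $f'[B]\succeq0$. A nonsingular $B\in\PP_m(I)$ arises from a singular one by increasing the last diagonal entry, which only increases that entry of $f'[B]$. So $f'[B]\succeq0$ in this case too.

Finally, let $S\succeq0$ be the Schur complement of the trailing $r_n\times r_n$ block of $A$, and put $A_0:=A-(S\oplus0)\in\PP_n^{r_n}(I)$. Since $S$ has size $m$, formula \eqref{eq:FH} gives $f[A]\succeq f[A_0]\succeq0$.
\end{proof}

\section{Failure of rank-one testing from dimension four}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. By dilation, take $\rho=1$. Put $d:=n-2\geq2$.

\subsection{The construction}

For a large integer $L$, let $F(x):=0$ for $x\leq0$, and for $x>0$ let
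\[
 F(x):=x^{2n}e^{x^L/2}=\int x^\alpha\dd\sigma(\alpha),\qquad
 \sigma:=\sum_{j\geq0}\frac{2^{-j}}{j!}\,\delta_{2n+Lj}.
\]
Then $F\in C^{2n-1}(\R)$. For $x>0$, define
\[
 N_k(x):=\min_P\int P(\alpha)^2x^\alpha\dd\sigma,\qquad
 M_k(x):=\min_S\int\alpha S(\alpha)^2x^\alpha\dd\sigma,
\]
where $P$ is monic of degree $k\geq0$ and $S$ is monic of degree $k-1\geq0$. With $P$ the first minimizer, put
\[
 \beta_k(x):=\frac1{N_k(x)}\int\alpha P(\alpha)^2x^\alpha\dd\sigma,\qquad
 \gamma_k(x):=\frac{N_k(x)}{M_k(x)}.
\]
All these functions are positive and continuous.

The monic Charlier polynomials $C_k$ are orthogonal for the weights $2^{-j}/j!$ and satisfy
\[
 \sum_{j\geq0}C_k(j)^2\frac{2^{-j}}{j!}=k!\,2^{-k}\sqrt e,\qquad
 \sum_{j\geq0}jC_k(j)^2\frac{2^{-j}}{j!}=\bigl(k+\tfrac12\bigr)k!\,2^{-k}\sqrt e;
\]
see \cite[Chapter~VI]{Chihara}. Consequently,
\[
 N_k(1)=L^{2k}k!\,2^{-k}\sqrt e,\qquad\beta_k(1)=2n+\bigl(k+\tfrac12\bigr)L.
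\]
The choice $S(\alpha)=L^{k-1}C_{k-1}\bigl((\alpha-2n)/L-1\bigr)$ gives
\[
 M_k(1)\leq L^{2k-1}(k-1)!\,2^{-k}\sqrt e+O(L^{2k-2}),
\]
so $\gamma_k(1)\geq kL-O(1)$ as $L\to\infty$. We can therefore fix $L$ so that the inequalities
\begin{align}
 \beta_k(x)&<\gamma_k(x)+\gamma_l(y)\qquad(k,l\geq1,\ k+l=d),\label{eq:gain}\\
 N_1(x)N_{d-1}(y)&<N_0(x)N_d(y)\label{eq:balanced}
\end{align}
hold at $x=y=1$. Indeed, the second reduces there to $(d-1)!<d!$, which is where $n\geq4$ is used. Next fix $z\in(0,1)$ so close to $1$ that both hold for all $x,y\in[z^2,1]$. Define $\kappa_*>0$ by
\begin{equation}\label{eq:kappa}
 \kappa_*^2:=\min\bigl\{N_k(x)N_l(y):\ k,l\geq0,\ k+l=d,\ x,y\in[z^2,1],\ xy=z^2\bigr\}.
\end{equation}

By translating and scaling a nonzero test function, choose $H\in C_c^\infty(\R)$ with $H^{(d)}(0)=\max|H^{(d)}|=1$. For $\kappa,\varepsilon,\delta>0$, set
\[
 G(x):=F(x)+\varepsilon\sum_{j=0}^{n-1}x^j,\qquad
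 h_\delta(x):=\kappa z^{-d}\delta^dH\Bigl(\frac{x+z}\delta\Bigr).
\]
As $\delta\to0$, the support of $h_\delta$ shrinks to $-z$, and
\begin{equation}\label{eq:bump}
 \max|h_\delta^{(j)}|=O(\delta)\quad(j<d),\qquad
 \max|h_\delta^{(d)}|=h_\delta^{(d)}(-z)=\kappa z^{-d}.
\end{equation}
Our polynomial will be an approximation of $G+h_\delta$.

\subsection{Matrices of rank one}

Let $\mathcal M$ be the set of functionals $\mu(\varphi)=\sum_{i=1}^nc_i\varphi(u_i)$ with real $c_i$ and distinct $u_i\in[-1,1]$. Put $B_f(\mu):=\sum_{i,j}c_ic_jf(u_iu_j)$. If $B_f\geq0$ on $\mathcal M$, then $f$ preserves $\PP_n^1((-1,1))$, since repeated nodes can be merged.

\begin{lemma}\label{lem:rankone}
Fix $\kappa,\varepsilon>0$. Then $B_G(\mu)>0$ for $0\neq\mu\in\mathcal M$, and there is $C$ such that
\begin{equation}\label{eq:stable}
 |B_\varphi(\mu)|\leq C\|\varphi\|_{C^{2n-2}[-1,1]}\,B_G(\mu)
\end{equation}
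for all $\mu\in\mathcal M$ and $\varphi\in C^{2n-2}[-1,1]$. Moreover,
\[
 \limsup_{\delta\to0}\ \sup_{0\neq\mu\in\mathcal M}\frac{|B_{h_\delta}(\mu)|}{B_G(\mu)}\leq\frac\kappa{\kappa_*}.
\]
\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the parts of $\mu$ carried by the positive and the negative nodes. Then
\[
 B_F(\mu)=\int\bigl(\mu_+(|u|^\alpha)^2+\mu_-(|u|^\alpha)^2\bigr)\dd\sigma\geq0,\qquad
 B_G(\mu)=B_F(\mu)+\varepsilon\sum_{j<n}\mu(u^j)^2.
\]
Newton's interpolation formula reads
\begin{equation}\label{eq:newton}
 \mu=\sum_{j=0}^{n-1}\mu\Bigl(\prod_{i\leq j}(u-u_i)\Bigr)\,[u_1,\dots,u_{j+1}].
\end{equation}
Its coefficients are bounded by a constant times $B_G(\mu)^{1/2}$. This gives strict positivity and, by the Hermite--Genocchi formula, \eqref{eq:stable}.

For the last assertion, take a sequence $\delta\to0$ and functionals $\mu=\mu_\delta$ with $B_G(\mu)=1$ along which the upper limit is approached. Pass to a subsequence on which all nodes converge, and group the nodes into clusters according to their limits. The part of $\mu$ on one cluster is $\varphi\mapsto\mu(\chi\varphi)$ for a fixed smooth cutoff $\chi$. By \eqref{eq:newton}, its moments of order less than $n$ are bounded. If the cluster has $k+1$ nodes, Newton's formula on those nodes expresses this part through divided differences of orders $0,\dots,k$ with bounded coefficients. We may assume that these coefficients converge.

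For small $\delta$, a pair of clusters contributes to $B_{h_\delta}(\mu)$ only if the product of their limits is $-z$. Such clusters are distinct, so their sizes $k+1$ and $l+1$ satisfy $k+l\leq d$. By \eqref{eq:bump}, the contribution is $O(\delta)$ unless $k+l=d$. We may thus assume that there are exactly two clusters, with limits $a>0$ and $-b<0$, where $ab=z$ and $k+l=d$.

The two parts of $\mu$ converge to functionals $\varphi\mapsto P(\E)\varphi(a)$ and $\varphi\mapsto Q(\E)\varphi(-b)$, with $\deg P\leq k$ and $\deg Q\leq l$. Let $p_0$ and $q_0$ be the coefficients of $\alpha^k$ in $P$ and of $\alpha^l$ in $Q$. The top Newton coefficients then tend to $k!\,p_0a^k$ and $l!\,q_0(-b)^l$. Since
\[
 \partial_u^k\partial_v^l\,h_\delta(uv)=v^ku^lh_\delta^{(d)}(uv)+O(\delta),
\]
we obtain
\[
 \limsup|B_{h_\delta}(\mu)|\leq2|p_0q_0|(ab)^d\kappa z^{-d}=2|p_0q_0|\kappa.
\]
On the other hand,
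\begin{align*}
 1\geq\lim B_F(\mu)&=\int P(\alpha)^2a^{2\alpha}\dd\sigma+\int Q(\alpha)^2b^{2\alpha}\dd\sigma\\
 &\geq p_0^2N_k(a^2)+q_0^2N_l(b^2)\geq2|p_0q_0|\kappa_*.
\end{align*}
The two estimates give the result.
\end{proof}

\subsection{Matrices of rank two}

\begin{lemma}\label{lem:ranktwo}
There are $\kappa\in(0,\kappa_*)$ and $\varepsilon>0$ with the following property. For all small $\delta>0$, some neighborhood of $G+h_\delta$ in $C^{2n-2}[-1,1]$ contains no polynomial preserving $\PP_n^2((-1,1))$.
\end{lemma}

\begin{proof}
Let $(k,l,x,y)$ attain the minimum in \eqref{eq:kappa}. By \eqref{eq:balanced} and symmetry, $k,l\geq1$. Since $xy<1$, we may also assume $x<1$. Below, $N_k,M_k,\beta_k,\gamma_k$ are evaluated at $x$, and $N_l,M_l,\gamma_l$ at $y$.

Let $P$ and $S$ be the minimizers defining $N_k$ and $M_k$. The derivatives $P',\dots,P^{(k)}$ form a basis of the polynomials of degree less than $k$. Hence there is a polynomial $\phi$ with $\phi(0)=0$ and $\phi(d/d\alpha)P=\gamma_kS$. Comparing leading coefficients gives $k\phi'(0)=\gamma_k$. The functional $\Lambda_1:=P(d/ds)|_{s=0}$ satisfies
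\begin{equation}\label{eq:symbols}
 \Lambda_1(e^{\alpha s})=P(\alpha),\qquad\Lambda_1\bigl(\phi(s)e^{\alpha s}\bigr)=\gamma_kS(\alpha).
\end{equation}
Define $\psi$ and $\Lambda_2$ in the same way from $(l,y)$.

For a small angle $\omega>0$, consider the plane curves
\begin{align*}
 w_1(s)&:=\frac{\sqrt x\,e^s}{\cos\omega}\,\bigl(1,\ \omega\phi(s)\bigr),\\
 w_2(s)&:=-\sqrt y\,e^s\bigl((\cos\omega,\sin\omega)+\omega\psi(s)(\sin\omega,-\cos\omega)\bigr).
\end{align*}
Their inner products are
\begin{align*}
 \langle w_1(s),w_1(t)\rangle&=xe^{s+t}\bigl(1+\omega^2\phi(s)\phi(t)\bigr)/\cos^2\omega,\\
 \langle w_2(s),w_2(t)\rangle&=ye^{s+t}\bigl(1+\omega^2\psi(s)\psi(t)\bigr),\\
 \langle w_1(s),w_2(t)\rangle&=-ze^{s+t}\bigl(1+\omega\tan\omega\,(\phi(s)+\psi(t))-\omega^2\phi(s)\psi(t)\bigr).
\end{align*}
Let $\Gamma(f)$ be the symmetric $2\times2$ matrix whose $(i,j)$ entry is obtained by applying $\Lambda_i$ in $s$ and $\Lambda_j$ in $t$ to $f(\langle w_i(s),w_j(t)\rangle)$. It depends linearly on the derivatives of $f$ of order at most $2d$ at $x/\cos^2\omega$, $y$ and $-z$. For small $\omega$ these points lie in $[-1,1]$, so $\Gamma$ is continuous on $C^{2n-2}[-1,1]$.

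If a polynomial $f$ preserves $\PP_n^2((-1,1))$, then $\Gamma(f)\succeq0$. To see this, approximate $\Lambda_1$ and $\Lambda_2$ by combinations of divided differences on $k+1$ and $l+1$ nodes near $0$. This involves $k+l+2=n$ vectors in the plane. For fixed $\lambda\in(0,1)$, their Gram matrix multiplied by $\lambda$ eventually lies in $\PP_n^2((-1,1))$. Thus $\Gamma(f(\lambda\,\cdot))\succeq0$, and we let $\lambda\to1$.

We now expand in $\omega$. By \eqref{eq:symbols},
\begin{align*}
 \Gamma_{11}(F)&=N_k+\omega^2\int\alpha\bigl(P(\alpha)^2+\gamma_k^2S(\alpha)^2\bigr)x^\alpha\dd\sigma+O(\omega^4)\\
 &=N_k\bigl(1+\omega^2(\beta_k+\gamma_k)\bigr)+O(\omega^4).
\end{align*}
Likewise $\Gamma_{22}(F)=N_l(1+\omega^2\gamma_l)+O(\omega^4)$, while $\Gamma_{12}(F)=0$ because $F$ vanishes near $-z$. For small $\delta$, the diagonal of $\Gamma(h_\delta)$ is zero. By \eqref{eq:bump} and the chain rule, $\Gamma_{12}(h_\delta)\to(-1)^d\kappa W$ as $\delta\to0$, where
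\begin{align*}
 W&:=\bigl(1+\omega\tan\omega\,\phi'(0)\bigr)^k\bigl(1+\omega\tan\omega\,\psi'(0)\bigr)^l\\
 &\phantom{:}=1+\omega^2(\gamma_k+\gamma_l)+O(\omega^4).
\end{align*}
Since $N_kN_l=\kappa_*^2$, it follows that
\[
 \Gamma_{11}(F)\Gamma_{22}(F)-\kappa_*^2W^2=\kappa_*^2\,\omega^2(\beta_k-\gamma_k-\gamma_l)+O(\omega^4).
\]
By \eqref{eq:gain}, we can fix $\omega$ so that this is negative. It stays negative when $\kappa_*$ on the left is replaced by a slightly smaller $\kappa$. Thus $\lim_{\delta\to0}\det\Gamma(F+h_\delta)<0$. For a small fixed $\varepsilon$, the same holds with $G$ in place of $F$. The continuity of $\Gamma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\kappa$ and $\varepsilon$ from Lemma~\ref{lem:ranktwo}, and fix $c\in(\kappa/\kappa_*,1)$. Choose $\delta$ so small that the conclusion of that lemma holds and, by Lemma~\ref{lem:rankone}, $|B_{h_\delta}|\leq cB_G$ on $\mathcal M$. Polynomials are dense in $C^{2n-2}[-1,1]$. So the neighborhood in Lemma~\ref{lem:ranktwo} contains a polynomial $f$ with $C\|f-G-h_\delta\|_{C^{2n-2}}\leq1-c$.

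This polynomial does not preserve $\PP_n^2((-1,1))$. By \eqref{eq:stable}, $B_f\geq0$ on $\mathcal M$, so $f$ preserves $\PP_n^1((-1,1))$. Every polynomial satisfies \T{n}, so $f$ also preserves $\PP_n((0,1))$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Classical theorems and further applications}\label{sec:applications}

\subsection{Critical exponents}

Every power preserves $\PP_n^1((0,\rho))$, so only \T{n} has to be checked. For $x^\alpha$ on $(0,\rho)$, it holds exactly when $\alpha\in\mathbb N_0\cup[n-2,\infty)$, which is the theorem of FitzGerald and Horn \cite{FH}. For $n\geq3$ and $\alpha>0$, each of $|x|^\alpha$ and $\operatorname{sgn}(x)|x|^\alpha$ satisfies \T{n} on $(-\rho,\rho)$ exactly when it is a polynomial or $\alpha\geq n-2$. This recovers the classification in \cite{BE,Hiai,GKR-powers}.

\subsection{Power series and sums of real powers}

Sums of $n+1$ powers are classified in \cite[Theorem~5.2]{BG}. We can allow any number of terms.

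\begin{corollary}
Let $n\geq2$ and $f(x)=\sum_{j\geq1}c_jx^{\alpha_j}$, with $\alpha_1<\alpha_2<\cdots$ and all $c_j\neq0$. Suppose that this is either a finite sum with real exponents or a power series converging on $(0,\rho)$. Then $f$ preserves $\PP_n((0,\rho))$ if and only if every $\alpha_j$ lies in $\mathbb N_0\cup[n-2,\infty)$, every $c_j$ with $j\leq n-1$ is positive, and
\begin{equation}\label{eq:CB}
 \sum_{j_1<\dots<j_n}c_{j_1}\cdots c_{j_n}\prod_{a<b}(\alpha_{j_b}-\alpha_{j_a})^2\,x^{\alpha_{j_1}+\dots+\alpha_{j_n}}\geq0\qquad(0<x<\rho).
\end{equation}
\end{corollary}

\begin{proof}
The condition on the exponents is \T{n}. By the Cauchy--Binet formula, the sum in \eqref{eq:CB} is $\det\HH_n(f;x)$. If $f$ has at most $n-2$ terms, this sum is empty, alternative (a) of Theorem~\ref{thm:main} is impossible, and (b) says that all coefficients are positive.

Otherwise (b) is impossible. For $k\leq n-1$, the Cauchy--Binet formula shows that $\det\HH_k(f;x)$ has the sign of $c_1\cdots c_k$ near $0$. So $\HH_{n-1}(f;x)\succ0$ near $0$ exactly when $c_1,\dots,c_{n-1}>0$. By the last assertion of Proposition~\ref{prop:det}, (a) is equivalent to these signs together with \eqref{eq:CB}.
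\end{proof}

For the example $1+x-x^2/5$ of \cite{BG}, with $n=2$, the sum in \eqref{eq:CB} is $x(1-x)(1+x/5)$. The largest admissible $\rho$ is therefore $1$.

\subsection{Optimal domination}

The constant in \cite[Theorem~6.1]{BG} involves a generalized eigenvalue and $n$ ratios of derivatives. The ratios are eliminated in \cite[Theorem~6.3]{BG} for absolutely monotonic functions with nondecreasing coefficient ratios. Condition \T{n} is enough for this.

\begin{corollary}
Let $n\geq2$, and let $g,h\in C^{2n-2}((0,\rho))$ satisfy \T{n}, with $\HH_n(h;x)\succ0$ on $(0,\rho)$. Then $g[A]\preceq Kh[A]$ for all $A\in\PP_n((0,\rho))$ if and only if
\[
 K\geq\sup_{0<x<\rho}\lambda_{\max}\bigl(\HH_n(h;x)^{-1/2}\HH_n(g;x)\HH_n(h;x)^{-1/2}\bigr).
\]
\end{corollary}

\begin{proof}
The function $Kh-g$ satisfies \T{n}, and the displayed inequality says that $\HH_n(Kh-g;x)\succeq0$ on $(0,\rho)$. Apply Proposition~\ref{prop:karlin} and Theorem~\ref{thm:main}.
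\end{proof}

\subsection{Band matrices}

For matrices with prescribed zeros, Guillot, Khare and Rajaratnam found the preservers when the pattern is a tree \cite{GKR-sparse}, and the preserving powers when it is chordal \cite{GKR-graphs}. The next result treats general functions on wider bands. It borrows the factorization $f[A]=A\circ q[A]$, used for powers in \cite[Lemma~2.1]{BG2}.

\begin{corollary}
Let $N>n\geq3$ and $f:I\to\R$ with $f(0)=0$. Assume that $I=[0,\rho)$, or that $I=(-\rho,\rho)$ and either $n=3$ or \eqref{eq:sym} holds. Then $f$ preserves
\[
 \{A\in\PP_N(I):\ a_{ij}=0\text{ for }|i-j|\geq n\}
\]
if and only if it preserves $\PP_n^1(I)$ and satisfies \T{n+1}.
\end{corollary}

\begin{proof}
After padding with zeros, this set contains $\PP_n(I)$ and all $A\in\PP_{n+1}(I)$ with $a_{1,n+1}=0$. Necessity thus follows from Proposition~\ref{prop:necessity}.

Conversely, $q(x):=f(x)/x$ extends continuously at $0$ and satisfies \T{n}. It preserves $\PP_n^1(I)$, by diagonal congruence and continuity at $0$. If $f$ satisfies \eqref{eq:sym}, so does $q$, with $-\theta$. By Theorem~\ref{thm:main} or~\ref{thm:twosided}, and by continuity when $I=[0,\rho)$, the function $q$ preserves $\PP_n(I)$. Cholesky elimination writes a matrix in the set above as $A=\sum_jw_jw_j^\top$, where each $w_j$ is supported on at most $n$ consecutive indices. Hence
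\[
 f[A]=A\circ q[A]=\sum_j(w_jw_j^\top)\circ q[A]\succeq0.\qedhere
\]
\end{proof}

\end{document}
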